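\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Abelian quantum statistics on graphs from pairs of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem for the first homology group of
the configuration space of $n$ indistinguishable particles on a graph. One exact
sequence, valid for every connected graph and every $n\geq 2$, splits this group
into an explicit free part and the cokernel of a map defined on pairs of cycles
of the graph. The cokernel does not depend on $n$. We determine it for
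$3$-connected graphs from two elementary relations, and for all other graphs by
writing the map as a direct sum.
\end{abstract}

\section{Introduction}

A configuration of $n$ identical particles in a space $M$ is an $n$-element
subset of $M$. Leinaas and Myrheim \cite{LM} showed that the exchange statistics
available to such particles are governed by the topology of the space $C_n(M)$
of these subsets. In the abelian case one assigns a phase to each loop of
configurations, that is, one chooses a character of $H_1(C_n(M))$. Euclidean
space of dimension at least three admits only bosons and fermions, and the plane
admits one anyon phase. Harrison, Keating and Robbins \cite{HKR} found that a
graph $\Gamma$ can support many independent phases, both continuous and
discrete.

The group $H_1(C_n(\Gamma))$ was determined for all graphs by Ko and Park
\cite{KP}, who extended the discrete Morse theory of Farley and Sabalka
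\cite{FS}. Harrison, Keating, Robbins and Sawicki \cite{HKRS} gave a second
proof and drew out its physical consequences. They start from a spanning set of
Aharonov--Bohm cycles and exchanges on Y-subgraphs, treat $3$-connected graphs
by induction from wheels, and pass from two particles to $n$ by a stabilization
argument and a count on star and fan graphs. The shortest earlier proof known to
us is that of An, Drummond-Cole and Knudsen
\cite[Section~5 and Appendix~C]{ADK}. It uses a chain complex due to
\'Swi\k{a}tkowski \cite{Sw} and the exact sequences associated with removing a
vertex. All three proofs first find generators, and then follow the homology of
the configuration space as the graph is cut into pieces. At each cut they have
to establish which generators remain independent.

Here we use the same chain complex as \cite{ADK}, but regard it as a subcomplex
of a Koszul complex, whose homology is evident after a change of basis. The
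exact sequence of this one pair yields the generators, a complete set of
relations and the dependence on $n$ at the same time. What remains is the
cokernel of the map
\[
 z\wedge z'\longmapsto (z_v\wedge z'_v)_v ,
\]
where $z,z'$ are cycles of $\Gamma$ and $z_v$ records how $z$ passes through the
vertex $v$. Configuration spaces play no part in calculating this cokernel. We
need no theorem on spanning sets, no induction over $3$-connected graphs, no
separate stabilization argument, and no previously computed homology group, even
for stars, $K_5$ or $K_{3,3}$. Apart from the chain complex, the proof relies on
the theorems of Menger and Kuratowski and on the Jordan curve theorem.

Several ideas come from earlier work. The decomposition by connectivity and the
use of Kuratowski's theorem go back to \cite{KP}. The two relations of
Section~\ref{sec:W} are algebraic forms of relations between Y-exchanges in
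\cite{HKRS,ADK}, where disjoint paths are also used to compare exchanges. The two
homomorphisms in Theorem~\ref{thm:three} are combinatorial versions of the
familiar anyon phase and Fermi sign. Identifying the edges in each component of
the complement of a vertex is a device from \cite{ADK,ADK2}. The closest
precedent for our cokernel is the work of Barnett and Farber \cite{BF} and of
Farber and Hanbury \cite{FH}, who study two \emph{distinguishable} particles
through an intersection form on $H_1(\Gamma)\otimes H_1(\Gamma)$. Our
contribution is the reduction in Theorem~\ref{thm:reduction} and the short proof
that it makes possible.

Section~\ref{sec:statement} states the structure theorem and
Section~\ref{sec:model} recalls the chain complex. In Section~\ref{sec:W} we
calculate the cokernel for $3$-, $2$- and $1$-connected graphs in turn.
Section~\ref{sec:n} relates it to $n$ particles and completes the proof.

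\section{Quantum statistics and connectivity}\label{sec:statement}

Graphs are finite and connected, have at least one edge, and have no loops.
Parallel edges may arise in the decomposition below. Subdivision does not change
$C_n(\Gamma)$ and makes any graph simple, so there is no loss in starting from a
simple graph. A cycle in a graph is a simple closed path. A graph is
\emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected
by deleting fewer than $k$ of them. We write $\beta_1(\Gamma)$ for the first
Betti number. Homology has integer coefficients.

For a vertex $v$, let $\nu=\nu(v)$ be its valency and let $\mu=\mu(v)$ be the
number of components of the topological space $\Gamma\setminus\{v\}$. Put
\begin{equation}\label{eq:N1}
 N_1(v,n)=\binom{n+\mu-2}{\mu-1}(\nu-2)-\binom{n+\mu-2}{\mu-2}-(\nu-\mu-1),
 \qquad N_1=\sum_v N_1(v,n).
\end{equation}
Only cut vertices contribute, since $N_1(v,n)=0$ when $\mu=1$.

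Splitting a simple graph at its cut vertices leaves its \emph{blocks}, which are
single edges or $2$-connected graphs. A \emph{$2$-cut} of a graph is a pair of
vertices $\{x,y\}$ whose complement has $\mu(x,y)\geq2$ components, each with
both $x$ and $y$ in its closure. The last condition is automatic in a
$2$-connected graph. The complement is again topological, so an edge from $x$ to
$y$ counts as a component. If $\Gamma_i$ is the closure of a component, the
\emph{marked component} $\tilde\Gamma_i$ is $\Gamma_i$ with a new edge from $x$
to $y$.

By repeatedly passing to marked components, every $2$-connected graph can be
reduced to pieces which, up to subdivision, are cycles or simple $3$-connected
graphs \cite{Tutte}. Fix any such reduction of the $2$-connected blocks of
$\Gamma$. Let
\[
 N_2=\sum_{\{x,y\}}\binom{\mu(x,y)-1}{2},
\]
where the sum is over the cuts made. Let $N_3$ and $N_3'$ be the numbers of
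planar and non-planar $3$-connected pieces.

\begin{theorem}[Structure theorem \cite{KP,HKRS}]\label{thm:main}
For every connected simple graph $\Gamma$ and every $n\geq2$,
\[
 H_1(C_n(\Gamma))\cong
 \bbZ^{\beta_1(\Gamma)+N_1+N_2+N_3}\oplus\bbZ_2^{N_3'}.
\]
\end{theorem}

The term $\beta_1(\Gamma)$ counts Aharonov--Bohm phases. In addition to these, a
$3$-connected graph has one anyon phase if it is planar, and only the choice
between bosons and fermions if it is not. A $2$-connected graph may have several
phases of each kind, but their numbers do not depend on $n$. The number of
particles matters only at cut vertices.

\section{Graph configuration spaces}\label{sec:model}

Let $\delta\colon A\to F$ be a homomorphism of finitely generated free abelian
groups. Its \emph{Koszul complex} $K(\delta)$ of weight $n$ has terms
$K_i=\Sym^{n-i}F\otimes\Lambda^iA$ for $0\leq i\leq n$, and differential
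\[
 \partial(p\otimes\alpha_1\wedge\dots\wedge\alpha_i)
 =\sum_{j=1}^i(-1)^{j-1}\,p\,\delta(\alpha_j)\otimes
 \alpha_1\wedge\dots\wedge\widehat{\alpha_j}\wedge\dots\wedge\alpha_i .
\]
All other terms are zero.

For a graph $\Gamma$, let $F$ be the free abelian group on its unoriented edges.
Let $A_v\subset F$ be the subgroup spanned by differences of edges at $v$; it has
rank $\nu(v)-1$. Form the external direct sum $A=\bigoplus_vA_v$, and let
$\delta\colon A\to F$ be the sum of the inclusions. The \emph{reduced
\'Swi\k{a}tkowski complex} is the subcomplex $S\subset K(\delta)$ spanned by the
elements
\[
 p\otimes\alpha_1\wedge\dots\wedge\alpha_i,\qquad
 \alpha_j\in A_{v_j},\quad v_1,\dots,v_i\ \text{distinct}.
\]
Informally, a monomial $p$ lists the particles resting on edges, and a factor
$b-a\in A_v$ is a particle moving through $v$ from the edge $a$ to the edge $b$.
Only one particle may use a vertex at a time.

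\begin{theorem}[{\cite{Sw}; \cite[Theorem~4.5 and Proposition~4.9]{ADK}}]
\label{thm:model}
For all $i$ and $n$, $H_i(C_n(\Gamma))\cong H_i(S)$.
\end{theorem}

This is the only fact about configuration spaces that we use. It comes from a
deformation retraction of $C_n(\Gamma)$ onto a cube complex, and it plays the
role that Abrams' discretized configuration space plays in \cite{KP,HKRS}.

\paragraph{Flows.}
Since $\Gamma$ is connected, $\coker\delta\cong\bbZ$, generated by any edge. An
element of $Z=Z(\Gamma):=\ker\delta$ is a family $z=(z_v)$, with
$z_v=\sum_{e\ni v}z_{v,e}\,e$, such that
\begin{equation}\label{eq:flow}
 \sum_{e\ni v}z_{v,e}=0\ \text{ for each vertex }v,\qquad
 z_{v,e}+z_{w,e}=0\ \text{ for each edge $e$ with ends }v,w .
\end{equation}
Thus $z$ is a conserved integer flow, and $z_{v,e}$ is its outflow from $v$
along $e$. In particular $Z=H_1(\Gamma)$ is free of rank $\beta_1(\Gamma)$ and is
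spanned by the unit flows around cycles. If a cycle enters $v$ along $a$ and
leaves along $b$, its flow has $z_v=b-a$. We put
\[
 Z_v=Z_v(\Gamma)=\{z_v: z\in Z\}\subset A_v .
\]
If $v$ is not a cut vertex, any two edges at $v$ lie on a cycle, so $Z_v=A_v$.

\section{The exchange group}\label{sec:W}

Define
\[
 \rho_\Gamma\colon\Lambda^2Z\to\bigoplus_v\Lambda^2Z_v,\qquad
 \rho_\Gamma(z\wedge z')=(z_v\wedge z'_v)_v ,
\]
and call $W(\Gamma)=\coker\rho_\Gamma$ the \emph{exchange group}. We shall see
in Section~\ref{sec:n} that it accounts for all of $H_1(C_n(\Gamma))$ except a
free summand of rank $\beta_1(\Gamma)+N_1$. A vertex of valency at most two has
$\Lambda^2Z_v=0$. Hence $W$ is unchanged by subdivision, and it vanishes for an
edge and for a cycle.

\subsection{$3$-connected graphs}

Let $\Gamma$ be simple and $3$-connected, so that $Z_v=A_v$ for all $v$. For
distinct edges $a,b,c$ at $v$, let $Y_v(a,b,c)\in W(\Gamma)$ be the class of
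\[
 (b-a)\wedge(c-a)=a\wedge b+b\wedge c+c\wedge a\in\Lambda^2A_v .
\]
These \emph{Y-classes} generate $W(\Gamma)$, and they change sign when two
arguments are interchanged. Two small subgraphs give relations between them.

\paragraph{The theta graph.}
Suppose that three internally disjoint paths leave $v$ along $a,b,c$ and arrive
at $w\neq v$ along $a',b',c'$ respectively. Let $z$ and $z'$ be the flows which
go out along the second and third path, respectively, and return along the
first. At any vertex other than $v$ and $w$ their components are proportional,
so $\rho_\Gamma(z\wedge z')$ gives
\begin{equation}\label{eq:theta}
 Y_v(a,b,c)+Y_w(a',b',c')=0 .
\end{equation}

\paragraph{The figure eight.}
Let $a,b,c,d$ be distinct edges at $v$. Call the pairing $ab|cd$ \emph{good} if
there are two cycles which meet only at $v$, one containing $a,b$ and the other
containing $c,d$. Their flows show that $(b-a)\wedge(d-c)\in\Lambda^2A_v$
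vanishes in $W(\Gamma)$. Therefore
\begin{equation}\label{eq:eight}
 Y_v(a,b,c)=Y_v(a,b,d),\qquad Y_v(c,d,a)=Y_v(c,d,b).
\end{equation}

We use two standard forms of Menger's theorem \cite[Section~3.3]{Diestel}. In a
$k$-connected graph, any two $k$-element sets of vertices are joined by $k$
disjoint paths, and any two vertices are joined by $k$ internally disjoint paths.

\begin{lemma}\label{lem:cyclic}
All Y-classes agree up to sign. Hence each of them generates $W(\Gamma)$.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be distinct edges at $v$. Their other ends are four distinct
vertices of the $2$-connected graph obtained by deleting $v$ and its edges. In
that graph two disjoint paths join the ends of $a,b$ to the ends of $c,d$, so
$ac|bd$ or $ad|bc$ is good. By symmetry, among any two of the three pairings one
is good. So at least two are good, and after relabelling these are $ab|cd$ and
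$ac|bd$. By \eqref{eq:eight} the Y-classes of the triples $abd$, $abc$, $acd$,
$bcd$ agree up to sign.

Any two triples of edges at $v$ are linked by changing one edge at a time, so all
Y-classes at $v$ agree up to sign. Finally, any two vertices are joined by three
internally disjoint paths, and \eqref{eq:theta} applies.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\Gamma$ be simple and $3$-connected. Then $W(\Gamma)\cong\bbZ$ if $\Gamma$
is planar, and $W(\Gamma)\cong\bbZ_2$ otherwise.
\end{theorem}

\begin{proof}
\emph{Planar graphs.} Draw $\Gamma$ in the plane. At each vertex $v$ number the
edges $e_1,\dots,e_\nu$ anticlockwise, and define
$\omega_v\colon\Lambda^2A_v\to\bbZ$ by restricting the alternating form
$(e_i,e_j)\mapsto\sgn(j-i)$. For distinct $a,b,e$, the value of $\omega_v$ on
$(b-a)\wedge(e-a)$ is $1$ if their cyclic order is anticlockwise and $-1$ if it
is clockwise. By Lemma~\ref{lem:cyclic} it suffices to show that
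$\omega=\sum_v\omega_v$ vanishes on the image of $\rho_\Gamma$, for then $\omega$
maps the cyclic group $W(\Gamma)$ onto $\bbZ$.

Let $z$ be the flow around an oriented cycle $C$, and let $z'$ be any flow. By
the Jordan curve theorem the edges not in $C$ form two sets $L$ and $R$, lying in
the regions to the left and to the right of $C$. If $C$ enters $v$ along $a$ and
leaves along $b$, then $z_v\wedge z'_v=\sum_e z'_{v,e}\,(b-a)\wedge(e-a)$. Hence
\[
 \omega\bigl(\rho_\Gamma(z\wedge z')\bigr)
 =\sum_{v\in C}\ \sum_{e\in L,\,e\ni v}z'_{v,e}
 -\sum_{v\in C}\ \sum_{e\in R,\,e\ni v}z'_{v,e}.
\]
Each double sum is the net flow from $C$ into a region, and is zero. Indeed, by
\eqref{eq:flow} the sum of $z'_{v,e}$ over both ends $v$ of all edges $e$ in the
region vanishes, and each vertex in the interior of the region contributes zero
to that sum.

\emph{Non-planar graphs.} The scalar product on $F$ for which the edges are
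orthonormal is alternating modulo $2$ on $A_v$, since
$\sum_e\alpha_e^2\equiv\sum_e\alpha_e=0$ for $\alpha\in A_v$. It therefore
defines a homomorphism $\bigoplus_v\Lambda^2A_v\to\bbZ_2$. This vanishes on the
image of $\rho_\Gamma$, because the two ends of an edge contribute equally to
$\sum_vz_v\cdot z'_v$. As $(b-a)\cdot(c-a)=1$, we have $W(\Gamma)\neq0$.

It remains to find a Y-class equal to its own negative. By Kuratowski's theorem
\cite[Section~4.4]{Diestel}, $\Gamma$ contains a subdivision of $K_{3,3}$ or of
$K_5$. For $K_{3,3}$, let $y_1,y_2,y_3$ be the Y-classes at the three branch
vertices on one side, with arguments listed according to a fixed order of the
other side. Then \eqref{eq:theta} gives
\[
 y_1=-y_2=y_3=-y_1 .
\]
For $K_5$, all three pairings of the four edges $a,b,c,d$ at a branch vertex $v$
are good, as the subdivided triangles through $v$ show. Then \eqref{eq:eight}
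gives
\[
 Y_v(a,b,c)=Y_v(a,b,d)=Y_v(a,c,d)=Y_v(a,c,b)=-Y_v(a,b,c).\qedhere
\]
\end{proof}

\subsection{$2$-connected graphs}

We regard a flow on a subgraph as a flow on the whole graph, extended by zero.

\begin{lemma}\label{lem:two}
If $\{x,y\}$ is a $2$-cut of $\Gamma$ with marked components
$\tilde\Gamma_1,\dots,\tilde\Gamma_\mu$, then
\[
 W(\Gamma)\cong\bbZ^{\binom{\mu-1}{2}}\oplus
 \bigoplus_{i=1}^{\mu}W(\tilde\Gamma_i).
\]
\end{lemma}

\begin{proof}
Let $G=\Gamma_1$ and $H=\Gamma_2\cup\dots\cup\Gamma_\mu$. Choose a path from $x$
to $y$ in each of $G$ and $H$. Together they form a cycle $C$; let $\gamma$ be
its flow, directed from $x$ to $y$ in $G$. We first show that
\begin{equation}\label{eq:peel}
 W(\Gamma)\cong W(G\cup C)\oplus W(H\cup C).
\end{equation}

If a flow $z$ has total outflow $m$ from $x$ along edges of $G$, then by
\eqref{eq:flow} it has total outflow $-m$ from $y$ along edges of $G$. So
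$z-m\gamma$ is the sum of a flow on $G$ and a flow on $H$. Since $m$ can be read
off from either $z_x$ or $z_y$, and $G$ and $H$ share no edge, we obtain
\[
 Z=Z(G)\oplus Z(H)\oplus\bbZ\gamma,\qquad
 Z_v=Z_v(G)\oplus Z_v(H)\oplus\bbZ\gamma_v\quad(v=x,y).
\]
The corresponding groups for $G\cup C$ are obtained by omitting the summands of
$H$, and those for $H\cup C$ by omitting the summands of $G$. As
$\Lambda^2(\bbZ\gamma)=0$, it follows that
\[
 \Lambda^2Z=\Lambda^2Z(G\cup C)\oplus\Lambda^2Z(H\cup C)\oplus
 \bigl(Z(G)\otimes Z(H)\bigr),
\]
and $\Lambda^2Z_x$ and $\Lambda^2Z_y$ split in the same way. At any other vertex
$v$ of $G$ the flows on $H$ vanish. So $Z_v=Z_v(G\cup C)$, and only the first
summand contributes at $v$. Likewise only the second contributes at the other
vertices of $H$. Thus
$\rho_\Gamma=\rho_{G\cup C}\oplus\rho_{H\cup C}\oplus\tau$, where
\[
 \tau\colon Z(G)\otimes Z(H)\to\bigoplus_{v=x,y}Z_v(G)\otimes Z_v(H),\qquad
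 \tau(z\otimes z')=(z_x\otimes z'_x,\ z_y\otimes z'_y).
\]
Since $G\setminus\{x,y\}$ is connected, any two distinct edges $a,b$ of $G$ at
$x$ lie on a cycle of $G$ which avoids $y$. Its flow has $z_x=b-a$ and $z_y=0$.
Such differences span $Z_x(G)$, so the image of $\tau$ contains the summand at
$x$. By symmetry it contains the summand at $y$. Hence $\tau$ is onto, which
proves \eqref{eq:peel}.

Now $G\cup C$ is a subdivision of $\tilde\Gamma_1$, while $H\cup C$ is $\Gamma$
with $\Gamma_1$ replaced by a path. Treating $\Gamma_2,\dots,\Gamma_\mu$ in the
same way splits off all the groups $W(\tilde\Gamma_i)$ and leaves a graph made of
$\mu$ internally disjoint paths from $x$ to $y$. For that graph only $x$ and $y$
contribute to $W$, and $Z\to Z_x$ and $Z\to Z_y$ are isomorphisms of groups of
rank $\mu-1$. So $\rho$ is the diagonal map
$\Lambda^2Z\to\Lambda^2Z\oplus\Lambda^2Z$, whose cokernel is free of rank
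$\binom{\mu-1}{2}$.
\end{proof}

\subsection{$1$-connected graphs}

\begin{lemma}\label{lem:one}
If $\Gamma$ is the union of subgraphs $G$ and $H$ which meet in a single vertex
$x$, then $W(\Gamma)\cong W(G)\oplus W(H)$.
\end{lemma}

\begin{proof}
Every cycle lies in $G$ or in $H$, so $Z=Z(G)\oplus Z(H)$ and
$Z_x=Z_x(G)\oplus Z_x(H)$. Expanding the exterior squares gives
$\rho_\Gamma=\rho_G\oplus\rho_H\oplus\tau$, where
$\tau\colon Z(G)\otimes Z(H)\to Z_x(G)\otimes Z_x(H)$ is a tensor product of
surjections and so is onto.
\end{proof}

Apply Lemma~\ref{lem:one} to separate the blocks of a simple graph $\Gamma$,
Lemma~\ref{lem:two} at each of the chosen $2$-cuts, and Theorem~\ref{thm:three}
to the $3$-connected pieces. Edges and cycles contribute nothing, and so
\begin{equation}\label{eq:W}
 W(\Gamma)\cong\bbZ^{N_2+N_3}\oplus\bbZ_2^{N_3'}.
\end{equation}

\section{$n$-particle statistics}\label{sec:n}

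We now compare $S$ with the Koszul complex that contains it. The following
standard calculation will be used for the whole graph and for each vertex.

\begin{lemma}\label{lem:koszul}
Let $\delta\colon A\to F$ be a homomorphism of finitely generated free abelian
groups whose cokernel is infinite cyclic, generated by the class of $t\in F$. For
$0\leq i\leq n$, the map $\eta\mapsto t^{n-i}\otimes\eta$ induces an isomorphism
$\Lambda^i(\ker\delta)\cong H_i(K(\delta))$.
\end{lemma}

\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_r$ of a complement to $\ker\delta$ in $A$,
and put $x_j=\delta(\alpha_j)$. Then $t,x_1,\dots,x_r$ is a basis of $F$. The
direct sum of the Koszul complexes of all weights is therefore the tensor product
of $\bbZ[t]\otimes\Lambda(\ker\delta)$, with zero differential, and the $r$
two-term complexes
\[
 \bbZ[x_j]\,\alpha_j\longrightarrow\bbZ[x_j],\qquad p\,\alpha_j\mapsto p\,x_j .
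\]
Each of these is the direct sum of the constants $\bbZ$ and a contractible
complex. So the homology is $\bbZ[t]\otimes\Lambda(\ker\delta)$, and we take its
part of weight $n$.
\end{proof}

\begin{theorem}\label{thm:reduction}
For every connected graph $\Gamma$ and every $n\geq2$,
\[
 H_1(C_n(\Gamma))\cong\bbZ^{\beta_1(\Gamma)+N_1}\oplus W(\Gamma).
\]
\end{theorem}

\begin{proof}
Let $K=K(\delta)$ be the Koszul complex of $\Gamma$, let $Q=K/S$, and fix an edge
$t$. Since $Q_0=Q_1=0$, there is an exact sequence
\begin{equation}\label{eq:les}
 H_2(K)\xrightarrow{\ q\ }H_2(Q)\longrightarrow H_1(S)\longrightarrow
 H_1(K)\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:koszul}, $H_2(K)\cong\Lambda^2Z$ and $H_1(K)\cong Z$. The
latter is free, so Theorem~\ref{thm:model} gives
$H_1(C_n(\Gamma))\cong\bbZ^{\beta_1(\Gamma)}\oplus\coker q$. We must show that
$\coker q\cong\bbZ^{N_1}\oplus W(\Gamma)$.

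\emph{The complex of a vertex.} Put $F_v=F/\sum_{w\neq v}A_w$. This quotient
identifies two edges exactly when their interiors lie in the same component of
$\Gamma\setminus\{v\}$, so it is free of rank $\mu=\mu(v)$. The natural map
$\delta_v\colon A_v\to F_v$ has cokernel $F/\sum_wA_w\cong\bbZ$, generated by
$t$. Its kernel consists of the elements of $A_v$ that can be completed to an
element of $\ker\delta$. Thus $\ker\delta_v=Z_v$, and this group has rank
$(\nu-1)-(\mu-1)=\nu-\mu$.

Let $K^v=K(\delta_v)$. By Lemma~\ref{lem:koszul} its homology groups in degrees
$0,1,2$ are $\bbZ$, $Z_v$ and $\Lambda^2Z_v$. The subgroup
$\partial K^v_2\subset K^v_1$ is free, of rank
\begin{align*}
 \rk\partial K^v_2
 &=\rk K^v_1-\rk K^v_0+\rk H_0(K^v)-\rk H_1(K^v)\\
 &=(\nu-1)\binom{n+\mu-2}{\mu-1}-\binom{n+\mu-1}{\mu-1}+1-(\nu-\mu).
\end{align*}
By Pascal's rule this is the number $N_1(v,n)$ of \eqref{eq:N1}. The sequence
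$0\to H_2(K^v)\to K^v_2/\partial K^v_3\to\partial K^v_2\to0$ splits, and hence
\begin{equation}\label{eq:local}
 K^v_2/\partial K^v_3\cong\Lambda^2Z_v\oplus\bbZ^{N_1(v,n)},
\end{equation}
where $\eta\in\Lambda^2Z_v$ corresponds to the class of $t^{n-2}\otimes\eta$.

\emph{The quotient complex.} Only terms with a repeated vertex survive in $Q$.
Thus $Q_2=\bigoplus_v\Sym^{n-2}F\otimes\Lambda^2A_v$ and
$H_2(Q)=Q_2/\partial Q_3$. The group $Q_3$, which is zero if $n=2$, is spanned by
elements of two kinds, with $p\in\Sym^{n-3}F$:
\begin{enumerate}
\item $p\otimes\alpha\wedge\eta$, where $\eta\in\Lambda^2A_v$, $\alpha\in A_w$
and $w\neq v$. The boundary in $Q$ is $p\,\delta(\alpha)\otimes\eta$, since the
other terms lie in $S$. Dividing by these boundaries replaces $F$ by $F_v$ in the
$v$-th summand of $Q_2$, which turns that summand into $K^v_2$.
\item $p\otimes\xi$, where $\xi\in\Lambda^3A_v$. The images of their boundaries
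in $K^v_2$ span $\partial K^v_3$.
\end{enumerate}
With \eqref{eq:local} this gives
\[
 H_2(Q)=\bigoplus_vK^v_2/\partial K^v_3
 \cong\Bigl(\bigoplus_v\Lambda^2Z_v\Bigr)\oplus\bbZ^{N_1}.
\]
Finally, for $z,z'\in Z$ the image of $t^{n-2}\otimes z\wedge z'$ in $Q$ is
$\sum_vt^{n-2}\otimes z_v\wedge z'_v$. Under our identifications, therefore,
$q=(\rho_\Gamma,0)$, and its cokernel is $W(\Gamma)\oplus\bbZ^{N_1}$.
\end{proof}

\paragraph{The final formula.}
Substituting \eqref{eq:W} into Theorem~\ref{thm:reduction} gives
\[
 H_1(C_n(\Gamma))\cong
 \bbZ^{\beta_1(\Gamma)+N_1+N_2+N_3}\oplus\bbZ_2^{N_3'}
\]
for every connected simple graph and every $n\geq2$. This proves
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{ADK} B.~H. An, G.~C. Drummond-Cole and B.~Knudsen,
Subdivisional spaces and graph braid groups,
\emph{Doc. Math.} \textbf{24} (2019), 1513--1583; arXiv:1708.02351.

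\bibitem{ADK2} B.~H. An, G.~C. Drummond-Cole and B.~Knudsen,
Edge stabilization in the homology of graph braid groups,
\emph{Geom. Topol.} \textbf{24} (2020), 421--469; arXiv:1806.05585.

\bibitem{BF} K.~Barnett and M.~Farber,
Topology of configuration space of two particles on a graph, I,
\emph{Algebr. Geom. Topol.} \textbf{9} (2009), 593--624; arXiv:0903.2180.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{FH} M.~Farber and E.~Hanbury,
Topology of configuration space of two particles on a graph, II,
\emph{Algebr. Geom. Topol.} \textbf{10} (2010), 2203--2227; arXiv:1005.2300.

\bibitem{FS} D.~Farley and L.~Sabalka,
Discrete Morse theory and graph braid groups,
\emph{Algebr. Geom. Topol.} \textbf{5} (2005), 1075--1109.

\bibitem{HKR} J.~M. Harrison, J.~P. Keating and J.~M. Robbins,
Quantum statistics on graphs,
\emph{Proc. R. Soc. A} \textbf{467} (2011), 212--233.

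\bibitem{HKRS} J.~M. Harrison, J.~P. Keating, J.~M. Robbins and A.~Sawicki,
$n$-particle quantum statistics on graphs,
\emph{Commun. Math. Phys.} \textbf{330} (2014), 1293--1326; arXiv:1304.5781.

\bibitem{KP} K.~H. Ko and H.~W. Park,
Characteristics of graph braid groups,
\emph{Discrete Comput. Geom.} \textbf{48} (2012), 915--963; arXiv:1101.2648.

\bibitem{LM} J.~M. Leinaas and J.~Myrheim,
On the theory of identical particles,
\emph{Nuovo Cimento B} \textbf{37} (1977), 1--23.

\bibitem{Sw} J.~\'Swi\k{a}tkowski,
Estimates for homological dimension of configuration spaces of graphs,
\emph{Colloq. Math.} \textbf{89} (2001), 69--79.

\bibitem{Tutte} W.~T. Tutte, \emph{Graph Theory},
Cambridge University Press, 2001.

\end{thebibliography}

\end{document}
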